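\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rest}{\restriction}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\mn}{\mathfrak{N}}

\begin{document}

\title{On strong partial isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a regular uncountable cardinal. Two structures are strongly $\kappa$-partially isomorphic if they admit a back-and-forth set of maps of size $<\kappa$ in which every chain of length $<\kappa$ has an upper bound. We show in ZFC that this relation is not transitive, and so is not the elementary equivalence of any logic. This answers a question of Dickmann and Kueker for back-and-forth sets of such maps. In fact, every graph is induced by this relation on a family of structures which are pairwise equivalent in the Ehrenfeucht-Fra\"{i}ss\'e game of length $\kappa$. The proof uses integer bounds which resemble the height functions used by V\"a\"an\"anen and Veli\v{c}kovi\'c in their study of Shelah's logic $\mathbb L^1_\kappa$.
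\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The back-and-forth method builds an isomorphism out of small pieces. For countable structures it never fails, and Karp \cite{Karp} determined what it proves about larger ones: two structures admit a back-and-forth set of finite maps exactly when they satisfy the same sentences of $\mathscr L_{\infty,\omega}$. Benda \cite{Benda} extended her theorem to $\mathscr L_{\infty,\kappa}$, with maps of size $<\kappa$ in place of finite ones. Something is lost on the way up, however. Morley found two non-isomorphic structures of size $\aleph_1$ which are $\mathscr L_{\infty,\omega_1}$-equivalent, see \cite{NS}. The trouble is that the construction of an isomorphism can get stuck at a limit stage.

The classical isomorphism theorems at uncountable cardinals, such as the uniqueness of saturated models or of Hausdorff's $\eta_1$-sets of size $\aleph_1$, avoid this trouble. They use back-and-forth sets in which every short chain has an upper bound. Structures which admit such a set are called \emph{strongly $\kappa$-partially isomorphic}, and we write $\mm\simeq_\kappa\mn$. This relation implies isomorphism for structures of size $\kappa$, so it is the obvious candidate for the role that partial isomorphism plays in the countable case. Dickmann \cite{Dickmann} and Kueker \cite{Kueker} asked in the 1970s whether it has its own version of Karp's theorem, that is, whether it is the elementary equivalence of some logic. The question is recalled in \cite{SVV}, where it is pointed out that even the transitivity of $\simeq_\kappa$ is unknown.\footnote{The composites of the maps in two back-and-forth sets form a back-and-forth set. But the composites may increase along a chain while their factors do not, and then there is no evident upper bound.}

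Later work went around the problem. Karttunen \cite{Karttunen} replaced back-and-forth sets by trees of maps. This gives a transitive relation which does come from a logic, and it amounts to the second player having a winning strategy in the Ehrenfeucht-Fra\"{i}ss\'e game of length $\kappa$. Strong partial isomorphism asks for more, namely for a strategy which ignores the history of the play. V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV04} showed that for $\kappa=\omega_1$ the two notions agree on structures of size at most $2^{\aleph_0}$. Shelah, V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{SVV} then forced a pair of structures of size $\aleph_2$ on which they differ, building on a theorem of Jech and Shelah \cite{JS} about Boolean algebras. This is the closest earlier result that we know. It does not decide transitivity, and we know of no earlier separation of the two notions in ZFC.

A device resembling ours appears in the recent paper \cite{VV24} on Shelah's logic $\mathbb L^1_\kappa$ \cite{Sh797}. There a position in a back-and-forth game consists of a map together with a \emph{height function}. The height of an element is a commitment of the second player: it bounds what can still happen at that element. Since the commitments are written into the position she has a positional strategy, and two such strategies can be composed at the price of adding the heights. We borrow the term and the theme of adding heights. Our heights are fixed integer bounds, written into the map itself. They still add up when two maps are composed, but they \emph{cancel} when one map is composed with the inverse of another. The composite then no longer shows the commitments on which it depends, and we prove that no other choice of maps can recover them.

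The outcome is that, for every regular uncountable $\kappa$, the relation $\simeq_\kappa$ is not transitive. More is true. Every graph occurs as the graph of $\simeq_\kappa$ on a family of structures, any two of which are equivalent in the game of length $\kappa$. No assumption beyond ZFC is needed.

One convention should be stressed. We require the maps in a back-and-forth set to have size $<\kappa$, as the positions of the game do. This bound is immaterial in Benda's theorem, and it is not always written down. For $\simeq_\kappa$ it does matter. We show that if it is dropped, then adding idle elements to both structures turns any winning strategy into a closed back-and-forth set. We do not settle whether that variant is transitive.

Two tools are borrowed. Structures made of cosets of abelian groups are familiar from Shelah's work on $\mathscr L_{\infty,\lambda}$-equivalent models, see e.g.\ \cite{Sh85}. The counting argument by which we anticipate all back-and-forth sets is the one behind his Black Box, see \cite{EM}.

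Section 2 collects the definitions. In Section 3 we introduce heights, and the ladders which put constraints on them, and prove the two lemmas on which everything rests. In Section 4 we define the structures and prove the Main Theorem. Section 5 gives examples and discusses the size of the maps, and Section 6 lists some questions.

\section{Preliminaries}

Throughout the paper $\kappa$ is a regular uncountable cardinal and all vocabularies are relational. The universes of $\mm$ and $\mn$ are $M$ and $N$. A map $q$ \emph{covers} a pair $(A,B)$ if $A\subseteq\dom(q)$ and $B\subseteq\ran(q)$.

\begin{definition}\label{def:bf}
A \emph{$\kappa$-back-and-forth set} for $\mm$ and $\mn$ is a non-empty set $K$ of partial isomorphisms from $\mm$ to $\mn$, each of size $<\kappa$, such that for all $p\in K$, $A\in[M]^{<\kappa}$ and $B\in[N]^{<\kappa}$ some $q\in K$ extends $p$ and covers $(A,B)$. We say that $K$ is
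\begin{enumerate}
\item \emph{$\sigma$-closed} if every increasing $\omega$-sequence in $K$ has an upper bound in $K$,
\item \emph{$\kappa$-closed} if this holds for all increasing sequences of length $<\kappa$.
\end{enumerate}
We write $\mm\simeq_\kappa\mn$ if there is a $\kappa$-closed $\kappa$-back-and-forth set for $\mm$ and $\mn$.
\end{definition}

The relation $\simeq_\kappa$ is reflexive and symmetric. For a $\kappa$-closed set it is enough to check the extension property for one new element at a time. One may also ask in (2) that the union of the sequence belong to $K$. Our results hold for either form, since the sets we construct are closed under unions and the sets we rule out are only assumed to be $\sigma$-closed.

\begin{definition}\label{def:game}
The game $\EF_\kappa(\mm,\mn)$ is played by Adam and Eve and has $\kappa$ rounds. In each round Adam picks $A\in[M]^{<\kappa}$ and $B\in[N]^{<\kappa}$. Eve answers with a partial isomorphism of size $<\kappa$ which covers $(A,B)$ and extends all her earlier answers. She wins if she is able to answer in every round.
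\end{definition}

If $\mm\simeq_\kappa\mn$ then Eve wins this game by always answering inside the back-and-forth set.

We need two standard facts of set theory. First, if $\lambda>\kappa$ is a strong limit cardinal of cofinality $\kappa$, then $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$ \cite[Chapter 5]{Jech}. The second is the $\Delta$-System Lemma \cite[Theorem II.1.6]{Kunen}: if $\mu$ is an infinite cardinal with $\mu^\kappa=\mu$, then every sequence of $\mu^+$ sets of size $\le\kappa$ has a subsequence of length $\mu^+$ in which any two terms have the same intersection.

\section{Heights and ladders}

In this section and the next we fix a graph with a non-empty vertex set $W$. A reader who is interested only in transitivity may take the path with three vertices. We also fix a strong limit cardinal $\lambda>\kappa+|W|$ of cofinality $\kappa$, and let
\[
\mu=2^\lambda \qquad\mbox{and}\qquad \Theta=\mu^+.
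\]

\begin{definition}\label{def:degree}
A \emph{colour} is an ordered pair $c=(s,t)$ of distinct non-adjacent vertices. A \emph{degree} is a function $g:W\to\mathbb Z$. It is \emph{good} if $g(s)g(t)\ge0$ for every colour $(s,t)$. For a degree $g$ and a colour $c=(s,t)$ let
\[
\ell_c(g)=g(s)+g(t),\qquad
\varepsilon_c(g)=\begin{cases}1,&\mbox{if $g(s)\ge0$ and $g(t)\ge0$,}\\-1,&\mbox{otherwise.}\end{cases}
\]
\end{definition}

Observe that if $g$ is good, then
\begin{equation}\label{eq:sign}
\varepsilon_c(g)\,\ell_c(g)=|\ell_c(g)|\ge|g(s)|.
\end{equation}
Let $g_w$ be the characteristic function of $\{w\}$. The degrees $0$ and $g_w$ are good. If $v\ne w$, then $g_w-g_v$ is good if and only if $v$ and $w$ are adjacent.

Let $D$ be a well-ordered set, whose elements we call \emph{indices}. Suppose that each index $j$ comes with a set $S_j$ of at most $\kappa$ indices $\le j$, such that $j\in S_j$, and $S_i\subseteq S_j$ whenever $i\in S_j$. A set of indices is \emph{closed} if it is a union of sets of the form $S_j$, and \emph{small} if it is a union of fewer than $\kappa$ of them. Closed sets are closed under intersections. Small sets have size at most $\kappa$, and a union of fewer than $\kappa$ small sets is small.

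\begin{definition}\label{def:labelling}
A \emph{labelling} $x$ of a closed set $S$ consists of a degree $\deg(x)$ and of integers $x_c(e,i)$, one for each colour $c$, each $i\in S$ and each $e\in S_i$. We say that $x$ is
\begin{enumerate}
\item \emph{bounded} if $\sup_i|x_c(e,i)|<\infty$, for all $c$ and all $e\in S$,
\item \emph{tame} if $g=\deg(x)$ is good and, for all $c$, all $i\in S$ and all $e\in S_i$,
\[
|x_c(e,i)|\le\varepsilon_c(g)\,x_c(e,e).
\]
\end{enumerate}
We call $x_c(e,e)$ the \emph{height} of $e$ in the colour $c$, and for $i\ne e$ we call $x_c(e,i)$ the \emph{charge} put on $e$ by $i$.
\end{definition}

Eve will be extending labellings to larger and larger sets, and she will lose if they become unbounded. Boundedness can fail at the limit of a chain, whereas tameness cannot. A tame labelling announces, as soon as $e$ appears, a bound on all future charges on $e$.

The labellings of $S$ form an abelian group under pointwise addition of the degrees and of the values. The restriction $x\rest T$ to a closed set $T\subseteq S$ has the same degree as $x$. Labellings of the same degree, on closed sets, which agree on the pairwise intersections can be glued to a labelling of the union. The result is tame if all the pieces are.

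We now let some of the indices impose a \emph{rule} on labellings. A labelling of a closed set $S$ is \emph{admissible} if it obeys the rules of all $j\in S$. The rule of $j$ will concern only the restriction to $S_j$, and will be formulated in terms of admissible labellings of sets of smaller indices. So the following definitions are to be read together, by recursion along $D$.

An \emph{isomorphism} between small sets $B$ and $B'$ is a bijection $\phi:B\to B'$ with the following two properties. First, $\phi[S_i]=S_{\phi(i)}$ for all $i\in B$. This allows us to transport a labelling $x$ of $B$ to a labelling $\phi(x)$ of $B'$ of the same degree, by letting $\phi(x)_c(\phi(e),\phi(i))=x_c(e,i)$. Second, $\phi(x)$ is admissible if and only if $x$ is.

\begin{definition}\label{def:sunflower}
Let $T$ be a set with at least two elements, one of which is denoted by $0$. A \emph{sunflower} indexed by $T$ consists of:
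\begin{enumerate}
\item small sets $B_\eta$, for $\eta\in T$, any two of which have the same intersection $R$,
\item isomorphisms $\phi_\eta:B_0\to B_\eta$ which are the identity on $R$,
\item a colour $c$ and an index $e\in B_0\setminus R$,
\item a tame admissible labelling $b$ of $B_0$ of degree $0$, which vanishes on $R$ and in all colours other than $c$.
\end{enumerate}
The sets $B_\eta$ are its \emph{blocks} and the sets $B_\eta\setminus R$ its \emph{petals}. A \emph{ladder} is a sunflower indexed by $\kappa$.
\end{definition}

The petals of a sunflower are non-empty and pairwise disjoint.

\begin{definition}\label{def:frame}
We say that $D$ is a \emph{frame} if every index $j$ is of one of the following two kinds.
\begin{enumerate}
\item $j$ is \emph{basic}. Then $S_j=\{j\}$ and $j$ has no rule.
\item $j$ \emph{carries a ladder} $((B_\xi,\phi_\xi)_{\xi<\kappa},c,e,b)$ made of indices below $j$. Then $S_j=\{j\}\cup\bigcup_{\xi<\kappa}B_\xi$. Writing $c=(s,t)$, a labelling $x$ of degree $g$ obeys the rule of $j$ if, for all sufficiently large $\xi<\kappa$,
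\begin{align}
x\rest B_\xi&=\phi_\xi\big(x\rest B_0+\ell_c(g)\,b\big),\label{eq:copy}\\
x_c(\phi_\xi(e),j)&=g(s)\,b_c(e,e).\label{eq:charge}
\end{align}
\end{enumerate}
The frame is \emph{sparse} if, whenever $j$ carries a ladder and $i<j$, the set $S_i$ meets fewer than $\kappa$ petals of that ladder.
\end{definition}

Here is the idea of the rule. The index $j$ puts a charge on each late copy of $e$, and it demands that the late blocks be copies of the first one, with the heights raised by $\ell_c(g)b$. For a good degree the raise pays for the charge. For the degree $g_s-g_t$ we have $\ell_c(g)=0$, so the charge is there but the raise has cancelled.

The conditions \eqref{eq:copy} and \eqref{eq:charge} are linear in $x$, so the admissible labellings of a closed set form a group. Restricting and gluing preserve admissibility.

\subsection{The Extension Lemma}

We first check that in a sparse frame the rules of different indices do not get in each other's way.

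\begin{lemma}\label{lem:sparse}
Suppose $j$ carries a ladder in a sparse frame. Then every small set which does not contain $j$ meets fewer than $\kappa$ petals of this ladder.
\end{lemma}

\begin{proof}
Since $\kappa$ is regular it suffices to treat the sets $S_i$ with $j\notin S_i$. We use induction on $i$. For $i<j$ this is the definition of sparseness. If $i>j$ is basic, then $S_i\cap S_j=\emptyset$. Suppose $i>j$ carries a ladder with blocks $B'_\xi$. By sparseness $S_j$ meets fewer than $\kappa$ of its petals, and $i\notin S_j$. So there is $\eta<\kappa$ with
\[
S_i\cap S_j\subseteq\bigcup_{\xi<\eta}B'_\xi.
\]
The right hand side is a union of fewer than $\kappa$ sets $S_{i'}\subseteq S_i$ with $i'<i$. None of them contains $j$, so by the inductive hypothesis each of them meets fewer than $\kappa$ petals of the ladder of $j$. Hence so does $S_i$.
\end{proof}

\begin{lemma}[The Extension Lemma]\label{lem:extension}
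Let $S\subseteq S'$ be small sets in a sparse frame. Every tame admissible labelling of $S$ extends to a tame admissible labelling of $S'$.
\end{lemma}

\begin{proof}
We prove by induction on $j$ that every tame admissible labelling of a small set $S$ extends to one of $S\cup S_j$. This is enough, since we can then add fewer than $\kappa$ sets $S_j$ one after the other, taking unions at limit steps. All the sets met in such a process are small.

Let $x$ be given on $S$ and let $g=\deg(x)$. We may assume that $j\notin S$. If $j$ is basic we give it height $0$ in all colours. Suppose $j$ carries the ladder $((B_\xi,\phi_\xi)_{\xi<\kappa},c,e,b)$, with $c=(s,t)$ and with common intersection $R$. By Lemma \ref{lem:sparse} there is $\eta$ with $0<\eta<\kappa$ such that $S$ misses the petals $B_\xi\setminus R$ for $\xi\ge\eta$. The set $\bigcup_{\xi<\eta}B_\xi$ is a union of fewer than $\kappa$ sets $S_i$ with $i<j$. Using the inductive hypothesis in the process just described, we extend $x$ to a tame admissible labelling, still called $x$, of
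\[
S^*=S\cup\bigcup_{\xi<\eta}B_\xi.
\]

Let $y=x\rest B_0+\ell_c(g)b$. This labelling is admissible, has degree $g$, and agrees with $x$ on $R$ and in all colours other than $c$. Write $\varepsilon=\varepsilon_c(g)$ and $\ell=\ell_c(g)$. For $i\in B_0$ and $a\in S_i$, the tameness of $x$ and $b$ together with \eqref{eq:sign} gives
\[
|y_c(a,i)|\le|x_c(a,i)|+|\ell|\,|b_c(a,i)|\le\varepsilon x_c(a,a)+\varepsilon\ell\,b_c(a,a)=\varepsilon y_c(a,a).
\]
So $y$ is tame. Tameness also implies $\varepsilon x_c(e,e)\ge0$ and $b_c(e,e)\ge0$, whence
\begin{equation}\label{eq:pays}
\varepsilon y_c(e,e)\ge|\ell|\,b_c(e,e)\ge|g(s)\,b_c(e,e)|.
\end{equation}

For $\xi\ge\eta$ we label $B_\xi$ by $\phi_\xi(y)$. Each of these blocks meets $S^*$, and each of the others, exactly in $R$, and on $R$ all the labellings agree with $x$. So we can glue them to $x$, and obtain a tame admissible labelling of $(S\cup S_j)\setminus\{j\}$.

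It remains to define the values $x_{c'}(a,j)$, for all colours $c'$ and all $a\in S_j$. We let $x_c(\phi_\xi(e),j)=g(s)b_c(e,e)$ for $\xi\ge\eta$, and let all the other values be $0$. The rule of $j$ then holds from $\eta$ on. The new zero values do not affect tameness, and neither do the others, by \eqref{eq:pays}.
\end{proof}

Starting from the empty set, we see that every small set has a tame admissible labelling of any given good degree. The lemma also provides the labellings needed in Definition \ref{def:sunflower}(4).

\begin{corollary}\label{cor:raise}
Let $B$ and $B'$ be small sets in a sparse frame and let $e\in B\setminus B'$ be basic. For every colour $c$ and every $n<\omega$ there is a tame admissible labelling $b$ of $B$ of degree $0$ such that $b_c(e,e)=n$, and $b$ vanishes on $B\cap B'$ and in all colours other than $c$.
\end{corollary}

\begin{proof}
Label the small set $B'\cup\{e\}$ in degree $0$ by letting $b_c(e,e)=n$ and letting all other values be $0$. This labelling is tame and admissible. Extend it to $B'\cup B$ by Lemma \ref{lem:extension}, restrict it to $B$, and replace the values in the colours other than $c$ by $0$. The last step preserves admissibility, since in degree $0$ the conditions \eqref{eq:copy} and \eqref{eq:charge} are homogeneous and treat each colour separately.
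\end{proof}

\subsection{The Ladder Lemma}

Sparseness limits the number of ladders. We now show that it still leaves room for a ladder inside every large sunflower.

\begin{lemma}[The Ladder Lemma]\label{lem:ladder}
There is a sparse frame $D$ of size $\Theta$, with $\Theta$ basic indices, which has the following property. For every sunflower $((B_\alpha,\phi_\alpha)_{\alpha<\Theta},c,e,b)$ in $D$ there is an injection $f:\kappa\to\Theta$ with $f(0)=0$ such that some index carries the ladder
\[
((B_{f(\xi)},\phi_{f(\xi)})_{\xi<\kappa},c,e,b).
\]
\end{lemma}

\begin{proof}
Let $T$ be the tree of all sequences of ordinals $<\lambda$ of length $<\kappa$, with the empty sequence in the role of $0$. It has $\lambda$ nodes and $\lambda^\kappa=\mu$ branches of length $\kappa$. Restricting a sunflower indexed by $T$ to such a branch gives a ladder.

We add the indices in $\Theta$ stages, at most $\mu$ of them at each stage, and order them as they are added. Let $D_\delta$ be the set of indices added before stage $\delta$, so that $|D_\delta|\le\mu$. Whether a labelling of a closed subset of $D_\delta$ is admissible does not depend on later stages.

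Call a sunflower in $D_\delta$ indexed by $T$ \emph{cofinal} if for every $\gamma<\delta$ there is $\xi<\kappa$ such that the petals at the nodes of length $\ge\xi$ miss $D_{\gamma+1}$. There are at most $\mu^\lambda=\mu$ cofinal sunflowers. At stage $\delta$ we list them in order type at most $\mu$. For each of them in turn we choose a branch, and add an index which carries the resulting ladder. After that we add one basic index.

We must choose each branch so that, for every index $i$ added so far, $S_i$ meets fewer than $\kappa$ petals along it. If $i$ was added at a stage $\gamma<\delta$, then $S_i\subseteq D_{\gamma+1}$, so this holds for every branch by cofinality. Suppose $i$ was added at the present stage. As the petals are disjoint, the set $T_i$ of nodes whose petals meet $S_i$ has size at most $\kappa$. A branch which passes through $\kappa$ nodes of $T_i$ is the union of these nodes, so there are at most $2^\kappa$ such branches. Fewer than $\mu$ indices have been added at the present stage, and $2^\kappa<\mu$. So fewer than $\mu$ branches are excluded and the choice is possible. This completes the construction of a sparse frame $D$.

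Now let a sunflower indexed by $\Theta$ be given. We choose distinct ordinals $\alpha_\eta$, for $\eta\in T$, by recursion on the length of $\eta$, starting with $\alpha_\emptyset=0$. Given $\xi$ with $0<\xi<\kappa$, pick $\gamma_\xi<\Theta$ above the earlier $\gamma_\zeta$ such that $D_{\gamma_\xi}$ contains all the blocks chosen so far. At most $\mu$ petals meet $D_{\gamma_\xi}$. So we can choose distinct $\alpha_\eta$, for the nodes $\eta$ of length $\xi$, whose petals miss $D_{\gamma_\xi}$. Let $\delta=\sup_{\xi<\kappa}\gamma_\xi$. Then
\[
((B_{\alpha_\eta},\phi_{\alpha_\eta})_{\eta\in T},c,e,b)
\]
is a cofinal sunflower in $D_\delta$. The index added for it at stage $\delta$ is as required.
\end{proof}

\section{A class of structures}

Fix a frame $D$ as in Lemma \ref{lem:ladder}. For a small set $S$ let $G(S)$ be the group of all bounded admissible labellings of $S$. Tame admissible labellings belong to $G(S)$, so $G(S)$ has elements of every good degree. There are $\Theta$ small sets, and $|G(S)|\le2^{\kappa+|W|}$. We can therefore fix an enumeration $(\rho_\alpha)_{\alpha<\Theta}$ of all triples $(T,S,z)$ such that $T\subseteq S$ are small sets and $z\in G(T)$ has degree $0$.

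\begin{definition}\label{def:structure}
For $w\in W$, the universe of $\mm_w$ is the disjoint union of $\Theta$ and the set
\[
\{(S,u): S\mbox{ is small, } u\in G(S)\mbox{ and }\deg(u)=g_w\}.
\]
We call $S$ the \emph{sort} of $(S,u)$. The structure $\mm_w$ has two relations. One is the usual order $\le$ on $\Theta$. The other is a ternary relation $Q$. If $\rho_\alpha=(T,S,z)$, then $Q(\alpha,a,a')$ holds if and only if $a=(T,u)$ and $a'=(S,u')$ for some $u$ and $u'$ with
\[
u=u'\rest T+z.
\]
\end{definition}

Thus $\mm_w$ has size $\Theta$, and each of its sorts is a coset of the group of labellings of degree $0$. The ordinals serve only to keep the vocabulary finite.

Let $v,w\in W$ and let $x\in G(S)$ have degree $g_w-g_v$. We let $F_x$ be the map which is the identity on $\Theta$ and satisfies
\[
F_x(T,u)=(T,u+x\rest T),
\]
for all elements $(T,u)$ of $\mm_v$ with $T\subseteq S$. Restriction is a homomorphism, so $F_x$ is a partial isomorphism from $\mm_v$ to $\mm_w$. Its domain and its range contain all the elements whose sort is included in $S$. For a map $p$ of size $<\kappa$ defined on a subset of $\mm_v$, let $S(p)$ be the union of the sorts of the elements of $\dom(p)$. This is a small set.

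\begin{proposition}\label{prop:positive}
Let $v,w\in W$.
\begin{enumerate}
\item If $v$ and $w$ are adjacent, then $\mm_v\simeq_\kappa\mm_w$. This is witnessed by a set which is closed under unions of chains of length $<\kappa$.
\item Eve has a winning strategy in $\EF_\kappa(\mm_v,\mm_w)$, whether or not $v$ and $w$ are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The degree $g=g_w-g_v$ is good. Let $K$ be the set of all maps $p$ of size $<\kappa$ such that $p\subseteq F_x$ for some tame admissible labelling $x$ of $S(p)$ of degree $g$. The empty map belongs to $K$. Note that $p$ determines $x$, since it determines $x\rest T$ for every sort $T$ which occurs in its domain. Along a chain in $K$ these labellings therefore extend each other, and their union witnesses that the union of the chain is in $K$.

Suppose $p\in K$ is witnessed by $x$, and Adam gives us fewer than $\kappa$ elements of each structure. Let $S'$ be the union of $S(p)$ and the sorts of these elements. By Lemma \ref{lem:extension} we can extend $x$ to a tame admissible labelling $x'$ of $S'$. A suitable restriction of $F_{x'}$ is in $K$, extends $p$ and covers the given elements.

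(2): Along with her moves Eve keeps two tame admissible labellings $x$ and $y$ of the same small set, of degrees $g_v$ and $g_w$ respectively. At limit rounds she first takes unions. In each round she uses Lemma \ref{lem:extension} to extend both labellings over the sorts of Adam's elements. The difference $y-x$ is bounded and admissible, and she answers with a restriction of $F_{y-x}$.
\end{proof}

\subsection{The Main Theorem}

In the last proof Eve remembers the heights of $x$ and of $y$, but her moves display only their difference. We now show that, for non-adjacent vertices, she cannot do without this memory. We begin by identifying the maps which can occur in a back-and-forth set.

\begin{lemma}\label{lem:maps}
Let $K$ be a $\kappa$-back-and-forth set for $\mm_v$ and $\mm_w$. For every $p\in K$ there is a unique $x^p\in G(S(p))$ of degree $g_w-g_v$ such that $p\subseteq F_{x^p}$. Moreover, for $p,q\in K$ we have $p\subseteq q$ if and only if $\dom(p)\subseteq\dom(q)$ and $x^q$ extends $x^p$.
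\end{lemma}

\begin{proof}
The ordinals are the elements $a$ with $a\le a$, so members of $K$ and their inverses send ordinals to ordinals. We claim that they move no ordinal. Otherwise let $\alpha$ be the least ordinal moved by one of them. By symmetry we may assume that $p(\alpha)=\beta\ne\alpha$ with $p\in K$. Then $\beta$ is moved by $p^{-1}$, so $\beta>\alpha$. Extend $p$ to some $q\in K$ with $\alpha\in\ran(q)$. Then $q^{-1}(\alpha)$ is smaller than $\alpha$ and is moved by $q$, a contradiction.

Any $p\in K$ can be extended in $K$ to cover a given ordinal $\alpha$. It follows that $p$ preserves each of the binary relations $Q(\alpha,\cdot,\cdot)$. Taking $\rho_\alpha=(T,T,0)$ we see that $p$ preserves sorts.

Let $S=S(p)$, and extend $p$ to some $q\in K$ whose domain contains an element $(S,u')$. Write $q(S,u')=(S,u'+x)$. Then $x\in G(S)$ has degree $g_w-g_v$. Given $(T,u)\in\dom(p)$, let $z=u-u'\rest T$. Since $q$ preserves the relation named by $(T,S,z)$, we have
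\[
p(T,u)=(T,(u'+x)\rest T+z)=(T,u+x\rest T).
\]
So $p\subseteq F_x$. The same formula shows that $p$ determines $x\rest T$ and that $x\rest T$ determines $p(T,u)$. This gives the uniqueness of $x$ and the last assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa$ be a regular uncountable cardinal and let $W$ be the vertex set of a graph. There are structures $\mm_w$, for $w\in W$, in a finite relational vocabulary, such that the following hold for all distinct $v,w\in W$.
\begin{enumerate}
\item If $v$ and $w$ are adjacent, then $\mm_v\simeq_\kappa\mm_w$.
\item If $v$ and $w$ are not adjacent, then there is no $\sigma$-closed $\kappa$-back-and-forth set for $\mm_v$ and $\mm_w$. In particular, $\mm_v\not\simeq_\kappa\mm_w$.
\item Eve has a winning strategy in $\EF_\kappa(\mm_v,\mm_w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the structures of Definition \ref{def:structure}. By Proposition \ref{prop:positive} only (2) remains to be proved. Let $c=(s,t)$ be a colour, and suppose towards a contradiction that $K$ is a $\sigma$-closed $\kappa$-back-and-forth set for $\mm_t$ and $\mm_s$. All the labellings $x^p$ given by Lemma \ref{lem:maps} have degree $h=g_s-g_t$, and
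\[
\ell_c(h)=0,\qquad h(s)=1.
\]
For $p\in K$ and $e\in S(p)$ let
\[
\|p\|_e=\sup\{|x^p_c(e,i)|: i\in S(p)\mbox{ and } e\in S_i\}.
\]
This is a natural number, because $x^p$ is bounded. It cannot decrease when $p$ is extended in $K$.

\medskip

\noindent{\bf Step 1.} We show that $K$ has to make commitments of its own. For every basic index $e$ there is $p_e\in K$ with $e\in S(p_e)$ such that
\begin{equation}\label{eq:commit}
\|q\|_e=\|p_e\|_e\quad\mbox{for all $q\in K$ with $q\supseteq p_e$.}
\end{equation}
Indeed, some member of $K$ has an element of sort $\{e\}$ in its domain. If there were no such $p_e$, we could start from this member and build an increasing $\omega$-sequence in $K$ along which $\|\cdot\|_e$ strictly increases. An upper bound $q\in K$ would have $\|q\|_e=\infty$, which is impossible.

\medskip

\noindent{\bf Step 2.} We arrange many of these commitments in a sunflower. The sets $S(p_e)$ have size at most $\kappa$ and $\mu^\kappa=\mu$. So there are $\Theta$ basic indices $e$ for which any two of the sets $S(p_e)$ have the same intersection $R$. We discard those $e$ which belong to $R$. For each remaining $e$ fix a bijection $\psi_e$ from a cardinal $\le\kappa$ onto $S(p_e)$, and record the following data:
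\begin{enumerate}
\item[(a)] the domain of $\psi_e$, the function $\psi_e^{-1}\rest R$, the ordinal $\psi_e^{-1}(e)$ and the number $\|p_e\|_e$,
\item[(b)] the pull-backs along $\psi_e$ of the relation $i'\in S_i$, of the set of admissible labellings of $S(p_e)$, and of the labelling $x^{p_e}$.
\end{enumerate}
There are at most $2^{2^{\kappa+|W|}}<\Theta$ possibilities, so the data are the same for $\Theta$ indices. List these as $(e_\alpha)_{\alpha<\Theta}$, and let
\[
q_\alpha=p_{e_\alpha},\qquad B_\alpha=S(q_\alpha),\qquad\phi_\alpha=\psi_{e_\alpha}\circ\psi_{e_0}^{-1}.
\]
Then $\phi_\alpha:B_0\to B_\alpha$ is an isomorphism which is the identity on $R$, and
\[
\phi_\alpha(e_0)=e_\alpha,\qquad\phi_\alpha(x^{q_0})=x^{q_\alpha}.
\]
Let $n$ be the common value of the numbers $\|q_\alpha\|_{e_\alpha}$. We have $e_0\in B_0\setminus B_1$ and $B_0\cap B_1=R$. So Corollary \ref{cor:raise} gives a labelling $b$ with $b_c(e_0,e_0)=n+1$ for which
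\[
((B_\alpha,\phi_\alpha)_{\alpha<\Theta},c,e_0,b)
\]
is a sunflower.

\medskip

\noindent{\bf Step 3.} We make $K$ break one of its commitments. Let $f:\kappa\to\Theta$ and $j$ be the injection and the index given for this sunflower by Lemma \ref{lem:ladder}. Extend $q_0$ to some $q\in K$ whose domain contains an element of sort $S_j$. Then $x^q$ extends $x^{q_0}$ and obeys the rule of $j$. Take $\xi<\kappa$ large enough for \eqref{eq:copy} and \eqref{eq:charge} to hold, and let $\alpha=f(\xi)$. Since $\ell_c(h)=0$ and $h(s)=1$, these equations read
\[
x^q\rest B_\alpha=\phi_\alpha(x^{q_0})=x^{q_\alpha},\qquad x^q_c(e_\alpha,j)=n+1.
\]
The set $\dom(q_\alpha)$ has size $<\kappa$, so we can extend $q$ to some $r\in K$ whose domain includes it. Then $x^r$ extends $x^q$, and hence also $x^{q_\alpha}$. By Lemma \ref{lem:maps} it follows that $r\supseteq q_\alpha$. But
\[
\|r\|_{e_\alpha}\ge n+1>\|q_\alpha\|_{e_\alpha},
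\]
which contradicts \eqref{eq:commit}.
\end{proof}

\section{Examples}

\subsection{The path with three vertices}

Applied to this graph, Theorem \ref{thm:main} gives the answer to the question of Dickmann and Kueker.

\begin{corollary}\label{cor:transitive}
For every regular uncountable $\kappa$ there are structures $\mathfrak A$, $\mathfrak B$ and $\mathfrak C$ in a finite vocabulary such that
\[
\mathfrak A\simeq_\kappa\mathfrak B\simeq_\kappa\mathfrak C\qquad\mbox{but}\qquad\mathfrak A\not\simeq_\kappa\mathfrak C.
\]
Consequently, there is no logic whose elementary equivalence is $\simeq_\kappa$.\qed
\end{corollary}

For $\kappa=\omega_1$ we may take $\lambda=\beth_{\omega_1}$, and the structures have size $(2^{\beth_{\omega_1}})^+$. The same three structures show that transitivity cannot be rescued by asking for less closure. It fails for every condition between $\sigma$-closure and closure under unions of chains of length $<\kappa$.

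\subsection{Graphs without edges}

Here Theorem \ref{thm:main} separates strong partial isomorphism from the game without any use of forcing, though at larger cardinalities than in \cite{SVV}.

\begin{corollary}\label{cor:game}
For every regular uncountable $\kappa$ there are arbitrarily large families of structures, any two of which are equivalent in the game $\EF_\kappa$ but admit no $\sigma$-closed $\kappa$-back-and-forth set.\qed
\end{corollary}

\subsection{Large maps}\label{sub:large}

We finally explain why the size of the maps is bounded in Definition \ref{def:bf}. Let $\mm\sqcup\theta$ be obtained from $\mm$ by adding a disjoint copy of $\theta$, marked by a new unary predicate and taking part in no other relation.

\begin{proposition}\label{prop:large}
Suppose Eve has a winning strategy in $\EF_\kappa(\mm,\mn)$ and $\theta$ is large enough. Then $\mm\sqcup\theta$ and $\mn\sqcup\theta$ admit a set of partial isomorphisms of size $\kappa$ which satisfies all the other requirements for a $\kappa$-closed $\kappa$-back-and-forth set.
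\end{proposition}

\begin{proof}
Consider the runs $\pi$ of length $<\kappa$ in which Eve follows her strategy, and let $f_\pi$ be the union of her answers in $\pi$. Choose pairwise disjoint sets $Z_\pi\subseteq\theta$ of size $\kappa$. Let $K$ consist of the maps $f_\pi\cup\mathrm{id}_Z$, where $Z$ is the union of a subset of $\theta$ of size $<\kappa$ and the sets $Z_{\pi'}$ for all initial segments $\pi'$ of $\pi$, including $\pi$ itself. To extend such a map we play one more round. Its domain includes $Z_{\pi'}$ exactly when $\pi'$ is an initial segment of $\pi$. So a chain in $K$ of length $<\kappa$ comes from a chain of runs, and the union of these runs yields an upper bound.
\end{proof}

In other words, Eve can store the whole history in a part of the map which is too large for Adam to ask for. The ordinals of the structures $\mm_w$ can be used in the same way, so the bound $<\kappa$ in Theorem \ref{thm:main}(2) is sharp. Proposition \ref{prop:large} also bears on the variant of $\simeq_\kappa$ with no bound on the maps. If this variant is the elementary equivalence of a logic with relativization, then it is simply equivalence in the game $\EF_\kappa$.

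\section{Open problems}

\begin{enumerate}
\item Is the variant of $\simeq_\kappa$ with no bound on the size of the maps transitive? By Section \ref{sub:large} our structures do not decide this.
\item How small can a counterexample to the transitivity of $\simeq_{\omega_1}$ be? By \cite{VV04} the three structures cannot all have size at most $2^{\aleph_0}$. Is there one of size $(2^{\aleph_0})^+$ in ZFC?
\item Is equivalence in $\EF_\kappa$ the transitive closure of $\simeq_\kappa$? If Eve wins $\EF_\kappa(\mm,\mn)$, is there always a single structure $\mathfrak P$ with $\mm\simeq_\kappa\mathfrak P\simeq_\kappa\mn$?
\item Is $\simeq_{\omega_1}$ transitive on linear orders, or on abelian groups?
\end{enumerate}

\end{document}
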